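\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Sharp equilibration rates for damped Euler equations]{Sharp equilibration rates for weak solutions of damped Euler equations with interaction forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finite energy weak solutions of the damped Euler equations with pressure, confinement and interaction forces converge exponentially to equilibrium, in energy and in the 2-Wasserstein distance, when the free energy is uniformly displacement convex. The rate is explicit and independent of the dimension. It is optimal already for a polytropic gas in a harmonic trap, where for weak friction it is smaller than the rate of the linear oscillator. Exponential convergence persists for semiconvex potentials under a Polyak--\L{}ojasiewicz inequality. For polytropic gases and arbitrary finite energy data we also construct global dissipative solutions that converge at the optimal rate.
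\end{abstract}

\maketitle

\section{Introduction}

We study the large-time behaviour of weak solutions to the damped Euler system
\begin{equation}\label{eq:euler}
\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho u)&=0,\qquad (t,x)\in\R_+\times\R^d,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)&=-\rho\,(\nabla V+\nabla W\star\rho)-\gamma\rho u.
\end{aligned}
\end{equation}
Here $\gamma>0$, $\mu_t=\rho_t\,dx$ is a probability measure, and $p(r)=rU'(r)-U(r)$. The free energy and the total energy are
\[
\F(\mu)=\int U(\rho)\,dx+\int V\,d\mu+\frac12\iint W(x-y)\,d\mu\,d\mu,\qquad
\H(\mu,u)=\F(\mu)+\frac12\int|u|^2d\mu .
\]
Friction dissipates $\H$ at the rate $\gamma\int|u|^2d\mu$, which gives no direct information on the density.

Carrillo, Choi and Tse \cite{CCT} proved that $W_2(\mu_t,\mu_\infty)\to0$ when $\F$ is $\lambda$-displacement convex with $\lambda>0$ and $\mu_\infty$ is its minimizer. Their method is to bound the second time derivative of $W_2^2(\mu_t,\mu_\infty)$ along characteristics. It requires a globally Lipschitz velocity and a square integrable force, so it excludes shocks. It gives no rate, and the decay of the velocity needs a further hypothesis on the solution.

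Rates have since been obtained for regular flows. For $\gamma=2\sqrt\lambda$, Wang and Li \cite{WL} found the energy decay $e^{-\sqrt\lambda t}$ for smooth potential flows, and Chen, Li, Tse and Wright \cite{CLTW} proved it for a phase space version of the dynamics. Lu \cite{Lu} and Monmarch\'e \cite{Mon} used the derivative of $W_2^2$ as a corrector to obtain rates of order $\sqrt\lambda$ for kinetic Langevin equations with convex energies. For classical solutions with an exterior potential see \cite{CTZ}. For weak solutions, rates are known in one dimension without potentials, see for instance \cite{HPW}. We know of no earlier rate for large weak solutions of \eqref{eq:euler} in several dimensions.

The finite-dimensional model for \eqref{eq:euler} is the equation $\ddot x+\gamma\dot x+\nabla f(x)=0$. If $f(x)=\lambda|x|^2/2$, its energy decays with the exponent $\gamma-\operatorname{Re}\sqrt{\gamma^2-4\lambda}$. For general $\lambda$-convex $f$, Aujol, Dossal and Rondepierre \cite{ADR} obtained the exponent
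\begin{equation}\label{eq:kappa}
\kappa=\begin{cases}2\gamma/3,&\gamma\le\gamma_c,\\ \gamma-\sqrt{\gamma^2-4\lambda},&\gamma\ge\gamma_c,\end{cases}
\qquad \gamma_c=3\sqrt{\lambda/2}.
\end{equation}
It is smaller than the linear exponent when $\gamma<\gamma_c$, and its largest value is $\sqrt{2\lambda}$.

We show that $\kappa$ is the exact rate for weak solutions of \eqref{eq:euler}. Our main result, Theorem~\ref{thm:main}, states that every weak solution satisfying the global energy inequality obeys
\[
\H(\mu_t,u_t)-\min\F+\gamma^2W_2^2(\mu_t,\mu_\infty)\le170\Big(\H(\mu_0,u_0)-\min\F+\gamma^2W_2^2(\mu_0,\mu_\infty)\Big)e^{-\kappa t}.
\]
Large data, shocks and vacuum are allowed. One might expect the linear exponent to hold at least for a harmonic potential. Theorem~\ref{thm:sharp} disproves this: for $V=\lambda|x|^2/2$, $W=0$, $d\in\{2,3\}$ and any pressure $\rho^m$ with $m>1$, the exponent $\kappa$ cannot be increased for any $\gamma$.

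Two further results concern the hypotheses. Theorem~\ref{thm:nonconvex} replaces uniform convexity by semiconvexity. The velocity then always decays and all limit points are critical points of $\F$. Under a Polyak--\L{}ojasiewicz inequality the convergence is exponential, which covers an isothermal gas in a double well. Theorem~\ref{thm:existence} removes the assumption that a solution exists, at the price of a small Reynolds stress. We do not prove the existence of weak solutions without Reynolds stress for general data, and singular kernels such as the Coulomb potential are not covered.

Section~\ref{sec:prelim} contains the assumptions and a differential inequality. In Section~\ref{sec:second} we bound the second derivative of the Wasserstein distance along weak solutions. Sections~\ref{sec:equil}, \ref{sec:exist} and \ref{sec:examples} treat equilibration, existence and optimality.

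\section{Preliminary results}\label{sec:prelim}

We write $\P_2$ for the probability measures on $\R^d$ with finite second moment, endowed with the distance $W_2$, and $\bar\mu=\int x\,d\mu$ for the center of mass.

\subsection{The free energy}
The first two conditions below are assumed throughout.
\begin{enumerate}
\item[\bf(H1)] $U\in C([0,\infty))\cap C^2((0,\infty))$, $U(0)=0$, and $r\mapsto r^dU(r^{-d})$ is convex and nonincreasing. Moreover $U(r)\ge-Cr^\beta$ near $r=0$ for some $\beta>d/(d+2)$.
\item[\bf(H2a)] $V-\frac{c_V}2|x|^2$ and $W-\frac{c_W}2|x|^2$ are finite and convex for some $c_V,c_W\in\R$, and $W$ is even. We put $c_\ell=c_V+\min\{c_W,0\}$.
\item[\bf(H2b)] Either $\lambda:=c_\ell>0$, or $V\equiv0$, $c_V=0$ and $\lambda:=c_W>0$.
\end{enumerate}
These are the structural conditions of \cite{CCT}, with two changes. The lower bound on $U$, automatic for $d\ge3$, ensures that $\F:\P_2\to(-\infty,\infty]$ is well defined. Also, $V$ and $W$ need not be differentiable: $\nabla V$ and $\nabla W$ denote fixed Borel selections of the subdifferentials, with $\nabla W$ odd. We set $\F=+\infty$ on measures without density, unless $U\equiv0$, and write $\F_*=\inf\F$.

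Condition (H1) implies that $p\ge0$ and that $z\mapsto z^dU(rz^{-d})$ is convex. Comparing this function at $z=(r/s)^{1/d}$ with its tangent at $z=1$ gives
\begin{equation}\label{eq:tangent}
d\,p(r)\,(r/s)^{1/d}\ge d\,p(r)+U(r)-r\,U(s)/s\qquad(r,s>0).
\end{equation}

We recall some facts from \cite{McC} and \cite[Chapters 2 and 9]{AGS}. If $U\equiv0$ or $U$ is superlinear, then $\F$ is lower semicontinuous on $\P_2$, and under (H2b) it has a minimizer. Under (H2b), $\F$ is $\lambda$-displacement convex, so a minimizer $\mu_\infty$ satisfies
\begin{equation}\label{eq:talagrand}
\F(\mu)-\F_*\ge\tfrac\lambda2W_2^2(\mu,\mu_\infty).
\end{equation}
If $V\equiv0$, these statements refer to measures with a common center of mass.

\subsection{Weak and dissipative solutions}
It is convenient to allow a Reynolds stress, as in \cite{BFH}. This is a weakly measurable family $R_t$ of finite measures with values in the positive semidefinite symmetric matrices. We write
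\[
|R_t|=\tr R_t(\R^d),\qquad K(t)=\frac12\int|u_t|^2d\mu_t .
\]

\begin{definition}
A \emph{dissipative solution} consists of $\mu\in C([0,\infty);\P_2)$, a Borel field $u$, a Reynolds stress $R$ and a function $\E$ with the following properties.
\begin{enumerate}
\item[(S1)] The function
\[
K+|R_t|+|\F(\mu_t)|+\int p(\rho_t)\,dx+\int(1+|x|)|\nabla V|\,d\mu_t+\iint(1+|x-y|)|\nabla W(x-y)|\,d\mu_td\mu_t
\]
is integrable on bounded time intervals.
\item[(S2)] System \eqref{eq:euler} holds in distributions, with $\nabla\cdot R$ added to the left side of the momentum equation.
\item[(S3)] The function $\E(t)+2\gamma\int_0^tK\,ds$ is nonincreasing and $\E_0:=\E(0+)<\infty$. The defect $\Df(t):=\E(t)-\H(\mu_t,u_t)$ satisfies $|R_t|\le c_0\Df(t)$ a.e., for some constant $c_0>0$.
\end{enumerate}
A \emph{weak solution} is a dissipative solution with $\Df=0$, and hence $R=0$. A solution has initial data $(\mu_0,u_0)$ if $u_t\mu_t\to u_0\mu_0$ in distributions as $t\downarrow0$ and $\E_0\le\H(\mu_0,u_0)$.
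\end{definition}

Condition (S1) allows test fields of linear growth. It follows from the energy bound if, for example, $p(r)=r^m$ with $m\ge1$ and $\nabla V,\nabla W$ grow at most linearly. By the continuity equation \cite[Theorem 8.3.1]{AGS},
\begin{equation}\label{eq:speed}
W_2(\mu_s,\mu_t)\le\int_s^t\sqrt{2K}\,d\tau .
\end{equation}

\subsection{A differential inequality}
The next lemma adapts the Lyapunov analysis of \cite{ADR}.

\begin{lemma}\label{lem:ode}
Let $K,P,\Df\ge0$ be bounded and measurable on $(0,\infty)$. Let $E=K+P+\Df$ satisfy $\dot E\le-2\gamma K$ in distributions, and put $E_0=E(0+)$. Let $D=w^2$, where $w\ge0$ is Lipschitz and $|\dot w|\le\sqrt K$. Assume that
\begin{equation}\label{eq:odehyp}
\ddot D+\gamma\dot D+\lambda_1D+P\le2K+c_0\Df\quad\text{in distributions},\qquad P\ge\lambda_2D .
\end{equation}
Suppose that $0<\kappa\le2\gamma/3$ and $\alpha=\gamma-\kappa/2$ satisfy
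\begin{equation}\label{eq:cond}
\alpha\kappa\le2\lambda_2,\qquad \alpha\kappa(\gamma-\kappa)\le\alpha\lambda_1+(\alpha-\kappa)\lambda_2 .
\end{equation}
Then, for a.e.\ $t$,
\[
E(t)+2\gamma^2D(t)\le170\big(E_0+2\gamma^2D(0)+\Delta\big)e^{-\kappa t},\qquad \Delta=(1+c_0)\gamma\int_0^\infty e^{\kappa s}\Df\,ds .
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:L}
L=E+\alpha\dot D+\alpha(\gamma-\kappa)D=(K-\dot w^2)+(\dot w+\alpha w)^2+\big(P-\tfrac12\alpha\kappa D\big)+\Df .
\end{equation}
All four terms on the right are nonnegative. Since $\alpha\ge\kappa$, \eqref{eq:odehyp} and \eqref{eq:cond} give
\[
\dot L+\kappa L\le-(\alpha-\kappa)P+\alpha\big(\kappa(\gamma-\kappa)-\lambda_1\big)D+(\kappa+\alpha c_0)\Df\le(1+c_0)\gamma\Df
\]
in distributions. As $L\le(\sqrt E+\gamma w)^2$, it follows that $L\le N^2e^{-\kappa t}$ a.e., where
\[
N^2=\big(\sqrt{E_0}+\gamma w(0)\big)^2+\Delta\le\tfrac32\big(E_0+2\gamma^2D(0)+\Delta\big).
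\]
By \eqref{eq:L}, $\dot w+\alpha w\le Ne^{-\kappa t/2}$. We integrate and use $\alpha-\kappa/2\ge\gamma/3$ to get $\gamma w\le4Ne^{-\kappa t/2}$. Finally, $L\ge E-2\gamma w\sqrt E$ yields $\sqrt E\le\sqrt L+2\gamma w\le9Ne^{-\kappa t/2}$. Thus $E+2\gamma^2D\le113N^2e^{-\kappa t}$.
\end{proof}

\section{The second temporal derivative of the Wasserstein distance}\label{sec:second}

\subsubsection*{Main idea}
The argument of \cite{CCT} follows characteristics, which a weak solution need not have. A mollification in space has characteristics, but it solves the equations only up to an additional stress. That stress is positive semidefinite and is tested against the Hessian of a convex Brenier potential, so it can be discarded. This pairing of positive tensors with Brenier potentials appears in Serre's work on compensated integrability \cite{Serre} and in Lu's stress estimate \cite{Lu}. As in \cite{WL,CLTW,Lu}, we also keep the free energy difference that displacement convexity provides.

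\begin{theorem}\label{thm:evi}
Assume {\rm(H1)} and {\rm(H2a)}, and let $(\mu,u,R)$ satisfy {\rm(S1)} and {\rm(S2)}. For every $\sigma\in\P_2$ with $\F(\sigma)<\infty$, the function $D(t)=\frac12W_2^2(\mu_t,\sigma)$ satisfies
\begin{equation}\label{eq:evi}
\ddot D+\gamma\dot D+(c_V+c_W)D-\frac{c_W}2|\bar\mu_t-\bar\sigma|^2+\F(\mu_t)-\F(\sigma)\le2K+|R_t|
\end{equation}
in distributions on $(0,\infty)$. In particular,
\begin{equation}\label{eq:evi2}
\ddot D+\gamma\dot D+c_\ell D+\F(\mu_t)-\F(\sigma)\le2K+|R_t| .
\end{equation}
\end{theorem}

\begin{proof}
The second inequality follows from the first because $|\bar\mu_t-\bar\sigma|^2\le2D$. We work on $[0,T]$ and write $\F=\U+\G$, where $\U$ is the internal energy. Both parts are bounded below in terms of the second moment, so both are integrable in time along $\mu_t$. Put
\[
S=(u\otimes u)\mu+p(\rho)I\,dx+R,\qquad f=(\nabla V+\nabla W\star\mu)\mu .
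\]
By (S1), these are finite measures whose total variations are integrable in time. In Steps 1--4 we assume that $\sigma$ has a continuous density supported in $\{|y|\le\ell\}$.

\emph{Step 1: The second moment.} Let $Q=\frac12\int|x|^2d\mu_t$, and let $\chi$ be a smooth cut-off equal to $1$ near the origin. Test the continuity equation with $\chi(x/n)|x|^2/2$ and the momentum equation with its gradient. These gradients are uniformly Lipschitz and vanish at $0$. After symmetrizing the interaction term, dominated convergence gives
\begin{equation}\label{eq:virial}
\ddot Q+\gamma\dot Q=2K+|R_t|+d\int p(\rho)\,dx-\int x\cdot\nabla V\,d\mu-\frac12\iint(x-x')\cdot\nabla W(x-x')\,d\mu\,d\mu .
\end{equation}

\emph{Step 2: Regularization.} Let $\omega$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$, so that $|\nabla^i\omega|\le C_i\,\omega$ for all $i$. Let $\rho^\e,J^\e,S^\e,f^\e,p^\e$ be the convolutions in $x$ of $\mu,u\mu,S,f,p(\rho)$ with $\omega_\e=\e^{-d}\omega(\cdot/\e)$. Then
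\[
\partial_t\rho^\e+\nabla\cdot J^\e=0,\qquad \partial_tJ^\e+\gamma J^\e+\nabla\cdot S^\e=-f^\e .
\]
Hence $\rho^\e,J^\e\in W^{1,1}(0,T;C^1_b)$. Since $\rho^\e>0$, the field $v=J^\e/\rho^\e$ belongs to $W^{1,1}(0,T;C^1(B))$ for every closed ball $B$. The Cauchy--Schwarz inequality and the bounds on $\omega$ show that $A:=S^\e-\rho^\e v\otimes v$ satisfies
\[
A\ge p^\e I,\qquad |A|+|\nabla A|\le C_\e\,\omega_\e\star\tr S .
\]
Therefore
\begin{equation}\label{eq:acc}
\rho^\e(\partial_tv+v\cdot\nabla v+\gamma v)=-\nabla\cdot A-f^\e\in L^1((0,T)\times\R^d).
\end{equation}
The field $v$ is integrable against $\rho^\e\,dx\,dt$, and its $C^1$ norm on each ball is integrable in time. By \cite[Proposition 8.1.8]{AGS}, its characteristics $X_t$ exist on $[0,T]$ for a.e.\ starting point and transport $\rho_0^\e$ to $\rho_t^\e$. We regard $X_t$ as a random variable on $(\R^d,\rho_0^\e dx)$. Then $\ddot X_t=(\partial_tv+v\cdot\nabla v)(t,X_t)$, and \eqref{eq:acc} gives $\int_0^T\EE|\ddot X_t|\,dt<\infty$.

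\emph{Step 3: The maximal correlation.} Let $\nabla\varphi_t^\e$ be the Brenier map from $\rho_t^\e$ to $\sigma$. The potential $\varphi_t^\e$ is convex and $\ell$-Lipschitz on $\R^d$. Put $Y_t=\nabla\varphi_t^\e(X_t)$ and $\Gamma(t)=\EE[X_t\cdot Y_t]$. By optimality,
\[
\Gamma(s)\ge\EE[X_s\cdot Y_t]\quad\text{for all }s,t,\text{ with equality if }s=t .
\]
So $\Gamma$ is absolutely continuous, $\dot\Gamma=\EE[\dot X_t\cdot Y_t]$ a.e., and
\[
\frac{\Gamma(t+h)-2\Gamma(t)+\Gamma(t-h)}{h^2}\ge\EE[\ddot X_t\cdot Y_t]-\ell\,\EE\Big|\frac{X_{t+h}-2X_t+X_{t-h}}{h^2}-\ddot X_t\Big| .
\]
The last term tends to $0$ in $L^1_{\rm loc}(0,T)$ as $h\to0$, by continuity of translations in $L^1$. With \eqref{eq:acc} we obtain, in distributions,
\begin{equation}\label{eq:Gamma}
\ddot\Gamma+\gamma\dot\Gamma\ge-\int(\nabla\cdot A)\cdot\nabla\varphi_t^\e\,dx-\int f^\e\cdot\nabla\varphi_t^\e\,dx .
\end{equation}
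For a.e.\ $t$ the field $A$ is smooth and lies in $W^{1,1}$. Since $\nabla\varphi_t^\e$ is bounded, integration by parts with a cut-off shows that the first term equals $\int A:d(D^2\varphi_t^\e)$. The singular part of the Hessian is positive semidefinite, so we drop it. The absolutely continuous part has determinant $\rho^\e/\sigma(\nabla\varphi_t^\e)$ a.e.\ \cite[Theorem 4.4]{McC}. By the arithmetic--geometric mean inequality,
\begin{equation}\label{eq:I}
-\int(\nabla\cdot A)\cdot\nabla\varphi_t^\e\,dx\ge I^\e(t):=d\int p^\e\Big(\frac{\rho^\e}{\sigma(\nabla\varphi_t^\e)}\Big)^{1/d}dx\ge0 .
\end{equation}

Let $\pi^\e$ be the law of $(x,\nabla\varphi_t^\e(x+z))$, where $x\sim\mu_t$ and $z\sim\omega_\e$ are independent. It couples $\mu_t$ and $\sigma$, and $\|x-y\|_{L^2(\pi^\e)}=W_2(\mu_t,\sigma)+O(\e)$ uniformly in $t$. Moreover,
\[
\int f^\e\cdot\nabla\varphi_t^\e\,dx=\int y\cdot(\nabla V+\nabla W\star\mu_t)(x)\,d\pi^\e .
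\]
The subgradient inequalities for $V$ and $W$ give
\begin{multline*}
\int(x-y)\cdot\nabla V(x)\,d\pi^\e+\frac12\iint\big((x-x')-(y-y')\big)\cdot\nabla W(x-x')\,d\pi^\e d\pi^\e\\
\ge\G(\mu_t)-\G(\sigma)+\frac{c_V+c_W}2\int|x-y|^2d\pi^\e-\frac{c_W}2|\bar\mu_t-\bar\sigma|^2 .
\end{multline*}
The function $D^\e=\frac12W_2^2(\rho_t^\e,\sigma)$ differs from $Q-\Gamma$ by a constant. Subtracting \eqref{eq:Gamma} from \eqref{eq:virial}, we find
\begin{multline}\label{eq:epsevi}
\ddot D^\e+\gamma\dot D^\e+(c_V+c_W)D-\frac{c_W}2|\bar\mu_t-\bar\sigma|^2+\G(\mu_t)-\G(\sigma)\\
\le2K+|R_t|+d\int p(\rho)\,dx-I^\e+O(\e).
\end{multline}

\emph{Step 4: The limit $\e\to0$.} We have $D^\e\to D$ uniformly, which proves \eqref{eq:evi} if $U\equiv0$. Otherwise, fix a time with $\F(\mu_t)<\infty$ and $p(\rho_t)\in L^1$. Every sequence $\e\to0$ has a subsequence along which $\varphi_t^\e-\varphi_t^\e(0)$ converges locally uniformly to a convex function $\varphi$. Then $\nabla\varphi_t^\e\to\nabla\varphi$ a.e. Also $\rho^\e\to\rho$ and $p^\e\to p(\rho)$ in $L^1$ and a.e. It follows that $\nabla\varphi\#\mu_t=\sigma$, so that $\sigma(\nabla\varphi)>0$ holds $\mu_t$-a.e. Fatou's lemma, the continuity of $\sigma$ and \eqref{eq:tangent} yield
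\[
\liminf_{\e\to0}I^\e(t)\ge d\int_{\{\rho>0\}}p(\rho)\Big(\frac{\rho}{\sigma(\nabla\varphi)}\Big)^{1/d}dx\ge d\int p(\rho)\,dx+\U(\mu_t)-\U(\sigma).
\]
Since $I^\e\ge0$, Fatou's lemma in time turns \eqref{eq:epsevi} into \eqref{eq:evi}.

\emph{Step 5: General $\sigma$.} It suffices to approximate $\sigma$ in $W_2$ and in energy by continuous densities with compact support. If $U\equiv0$, restrict $\sigma$ to large balls, normalize and mollify. Otherwise, choose a bounded set $B$ of positive measure on which $\sigma$ lies between two positive constants. Put $\sigma_n=\sigma\mathbf 1_{\{|x|\le n,\,\sigma\le n\}}+\e_n\mathbf 1_B$, where $\e_n\to0$ restores the mass. Dominated convergence gives $\F(\sigma_n)\to\F(\sigma)$ and $W_2(\sigma_n,\sigma)\to0$. Each $\sigma_n$ is bounded with compact support, and its mollifications with compactly supported kernels converge in energy by bounded convergence.
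\end{proof}

\section{Exponential equilibration}\label{sec:equil}

In this section $P(t)=\F(\mu_t)-\F_*$ and $E=\E-\F_*=K+P+\Df$. By (S3), $\dot E\le-2\gamma K$. In particular $K$, $P$ and $\Df$ are bounded by $E_0=\E_0-\F_*$, and $K\in L^1(0,\infty)$.

\subsection{Uniformly convex potentials}
If $V\equiv0$, testing \eqref{eq:euler} with $x$ and with constants shows that $\bar u(t)=\int u_t\,d\mu_t$ satisfies
\begin{equation}\label{eq:center}
\bar u(t)=\bar u(0)e^{-\gamma t},\qquad \bar\mu_t=x_\infty-\bar u(t)/\gamma,\qquad x_\infty:=\bar\mu_0+\bar u(0)/\gamma .
\end{equation}
In that case we translate the minimizer $\mu_\infty$ so that its center of mass is $x_\infty$.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)}, {\rm(H2a)} and {\rm(H2b)}, let $\mu_\infty$ minimize $\F$, and define $\kappa$ by \eqref{eq:kappa}. Then every weak solution satisfies, for a.e.\ $t>0$,
\begin{equation}\label{eq:main}
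\H(\mu_t,u_t)-\F_*+\gamma^2W_2^2(\mu_t,\mu_\infty)\le170\big(\E_0-\F_*+\gamma^2W_2^2(\mu_0,\mu_\infty)\big)e^{-\kappa t}.
\end{equation}
For a dissipative solution the same estimate holds with $\Delta=(1+c_0)\gamma\int_0^\infty e^{\kappa s}\Df\,ds$ added inside the bracket.
\end{theorem}

\begin{proof}
For $\lambda_1=\lambda_2=\lambda$, both conditions in \eqref{eq:cond} reduce to $\kappa(2\gamma-\kappa)\le4\lambda$. The number \eqref{eq:kappa} satisfies this inequality and $\kappa\le2\gamma/3$.

\emph{The case with confinement.} Let $D=\frac12W_2^2(\mu_t,\mu_\infty)$. The hypotheses of Lemma~\ref{lem:ode} are given by \eqref{eq:speed}, \eqref{eq:evi2} and \eqref{eq:talagrand}. Its conclusion gives \eqref{eq:main}.

\emph{The case without confinement.} Put
\[
\tilde K=K-\tfrac12|\bar u|^2,\qquad \tilde E=E-\tfrac12|\bar u|^2,\qquad \tilde D=D-\tfrac12|\bar\mu_t-x_\infty|^2 .
\]
Then $2\tilde D$ is the squared distance between the centered versions of $\mu_t$ and $\mu_\infty$. The centered version of $\mu_t$ solves the continuity equation with the translate of $u-\bar u$ as velocity. Hence $|\frac d{dt}\tilde D^{1/2}|\le\tilde K^{1/2}$, and $P\ge\lambda\tilde D$ by \eqref{eq:talagrand}. From \eqref{eq:center} and \eqref{eq:evi},
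\[
\frac{d}{dt}\tilde E\le-2\gamma\tilde K,\qquad \Big(\frac{d^2}{dt^2}+\gamma\frac d{dt}+\lambda\Big)\tilde D+P\le2\tilde K+c_0\Df .
\]
So Lemma~\ref{lem:ode} applies to these quantities. To conclude, note that $E+2\gamma^2D=\tilde E+2\gamma^2\tilde D+\frac32|\bar u|^2$ and that $|\bar u|^2$ decays like $e^{-2\gamma t}$.
\end{proof}

\begin{remark}
The energy decaying solutions of \cite{CCT} are defined by the energy inequality on the intervals $[0,t]$ only. If $R=0$ and (S3) is weakened in this way, we still have $W_2(\mu_t,\mu_\infty)\to0$ without any regularity. Indeed, $K\in L^1\cap L^\infty$, so integrating \eqref{eq:evi2} bounds $\dot D+\gamma D+\lambda\int_0^tD$ from above. Since $\dot D+\gamma D\ge-K/\gamma$, the function $D$ is integrable. As $\sqrt D$ is Lipschitz, $D\to0$. If $V\equiv0$, use $\tilde D$ and $\tilde K$ instead.
\end{remark}

\subsection{Non-convex potentials}
We now drop (H2b). Recall the slope
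\[
|\partial\F|(\sigma)=\limsup_{\nu\to\sigma}\frac{(\F(\sigma)-\F(\nu))_+}{W_2(\sigma,\nu)},
\]
which vanishes, by definition, at critical points. The distance to a minimizer is replaced by the Moreau envelope
\[
\F_\tau(\mu)=\inf_{\sigma\in\P_2}\Big\{\F(\sigma)+\frac1{2\tau}W_2^2(\mu,\sigma)\Big\}.
\]
The envelope plays a related role in weakly convex optimization \cite{DD}. A finite-dimensional analogue of part (b) below, for functions with Lipschitz gradient, is in \cite{AGV}.

\begin{theorem}\label{thm:nonconvex}
Assume {\rm(H1)} and {\rm(H2a)} with $c_\ell\ge-\Lambda$, where $\Lambda\ge0$. Let $\F$ be lower semicontinuous and bounded below, and let $(\mu,u)$ be a weak solution.
\begin{enumerate}
\item[(a)] As $t\to\infty$ outside a null set, $\|u_t\|_{L^2(\mu_t)}\to0$. Every limit point of $\mu_t$ in $\P_2$ is a critical point of $\F$ at the level $\lim_{t\to\infty}\E(t)$.
\item[(b)] Suppose also that, for some $\theta>0$,
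\begin{equation}\label{eq:PL}
|\partial\F|^2(\sigma)\ge2\theta\,(\F(\sigma)-\F_*)\qquad\text{whenever }\F(\sigma)\le\E_0 .
\end{equation}
Then, for a.e.\ $t$,
\[
\H(\mu_t,u_t)-\F_*\le170\Big(1+\frac{2\gamma^2}\theta\Big)(\E_0-\F_*)\,e^{-\kappa't},\qquad \kappa'=\frac{2\gamma\theta}{2\gamma^2+3(\Lambda+\theta)},
\]
and $W_2(\mu_t,\mu_\infty)\le Ce^{-\kappa't/2}$ for some minimizer $\mu_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\Lambda>0$; the case $\Lambda=0$ of (b) follows by letting $\Lambda\downarrow0$.

\emph{Step 1: An inequality for the envelope.} For $\F(\sigma)<\infty$ put
\[
D_\sigma(t)=\tfrac12W_2^2(\mu_t,\sigma)+\frac{\F(\sigma)-\F_*}{\Lambda},\qquad D=\inf_\sigma D_\sigma=\frac{\F_{1/\Lambda}(\mu_t)-\F_*}{\Lambda}.
\]
Then $0\le\Lambda D\le P$. Each $\sqrt{2D_\sigma}$ is a $1$-Lipschitz function of $\mu_t$, so the same is true of $\sqrt{2D}$, and $|\frac d{dt}\sqrt D|\le\sqrt K$.

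Let $\mathcal L=\frac{d^2}{dt^2}+\gamma\frac d{dt}-\Lambda$, with characteristic roots $r_-<r_+$. Inequality \eqref{eq:evi2} gives $\mathcal LD_\sigma\le2K-P$ for every $\sigma$. Choose $z\in W^{2,\infty}_{\rm loc}$ with $\mathcal Lz=2K-P$. The inequality then says exactly that $e^{-r_-t}(D_\sigma-z)$ is a concave function of $e^{(r_+-r_-)t}$. Concavity is preserved by infima, so
\begin{equation}\label{eq:envelope}
\ddot D+\gamma\dot D-\Lambda D+P\le2K .
\end{equation}

\emph{Step 2: Proof of} (a). The functions $D$ and $\dot D$ are bounded and $K$ is integrable. By \eqref{eq:envelope}, $P-\Lambda D$ is integrable, and hence so is
\[
E-\Lambda D=K+(P-\Lambda D)\ge0 .
\]
Since $E$ decreases to a limit $E_\infty$ and $D$ is Lipschitz, $\Lambda D\to E_\infty$. Thus $K\to0$ and $P\to E_\infty$.

Let $\mu_*$ be a limit point. By continuity of $\F_{1/\Lambda}$ and lower semicontinuity of $\F$,
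\[
\F(\mu_*)\le\F_*+E_\infty=\F_{1/\Lambda}(\mu_*)\le\F(\mu_*).
\]
So $\F(\sigma)\ge\F(\mu_*)-\frac\Lambda2W_2^2(\mu_*,\sigma)$ for all $\sigma$, and $|\partial\F|(\mu_*)=0$.

\emph{Step 3: Proof of} (b). We use the Hamilton--Jacobi argument of \cite{BGL} in metric form. Fix $\mu$ with $\F(\mu)\le\E_0$, and let $g(\tau)=\F_\tau(\mu)-\F_*$. This function is nonincreasing and at most $\F(\mu)-\F_*$. Let $\tau$ be a point of differentiability. Ekeland's variational principle in the complete space $\P_2$ gives a minimizing sequence $\sigma_n$ for $\F_\tau(\mu)$ with
\[
\F(\sigma_n)\le\F(\mu),\qquad |\partial\F|(\sigma_n)\le W_2(\mu,\sigma_n)/\tau+1/n .
\]
Along a subsequence, $W_2(\mu,\sigma_n)$ has a limit $\xi$. Then $g(\tau')\le g(\tau)+\frac{\xi^2}2(\frac1{\tau'}-\frac1\tau)$ for all $\tau'>0$, so $g'(\tau)=-\xi^2/(2\tau^2)$. By \eqref{eq:PL},
\[
g(\tau)\le\frac{\xi^2}{2\theta\tau^2}+\frac{\xi^2}{2\tau}=-\Big(\frac1\theta+\tau\Big)g'(\tau).
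\]
As $g$ is nonincreasing, it follows that $(1+\theta\tau)g(\tau)$ is nonincreasing, and thus at most $\F(\mu)-\F_*$. For $\tau=1/\Lambda$ this gives $P\ge(\Lambda+\theta)D$ a.e., and in particular $D(0)\le E_0/\theta$.

We apply Lemma~\ref{lem:ode} with $\lambda_1=-\Lambda$, $\lambda_2=\Lambda+\theta$ and the rate $\kappa'\le2\gamma/3$. The conditions \eqref{eq:cond} hold because $\alpha\kappa'\le\theta$ and
\[
\kappa'(\gamma-\kappa')+\frac{\kappa'(\Lambda+\theta)}\alpha\le\kappa'\Big(\gamma+\frac{3(\Lambda+\theta)}{2\gamma}\Big)=\theta .
\]
This proves the energy estimate. By \eqref{eq:speed}, $\mu_t$ converges at the stated rate, and the limit is a minimizer by lower semicontinuity.
\end{proof}

\begin{remark}
For $U(r)=r\log r$ and $W=0$, condition \eqref{eq:PL} follows from the logarithmic Sobolev inequality for $e^{-V}$. Theorem~\ref{thm:nonconvex} therefore applies, for instance, to $V(x)=(|x|^2-1)^2$. We do not claim that $\kappa'$ is optimal.
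\end{remark}

\section{Global dissipative solutions}\label{sec:exist}

Theorem~\ref{thm:main} gives the rate $\kappa$ for a dissipative solution whose defect decays fast enough. Such solutions exist for all data. We use a Galerkin scheme in the spirit of \cite{KZ}, followed by a restarting argument. Solutions with small defect were obtained for the complete Euler system in \cite{FLY}.

\begin{theorem}\label{thm:existence}
Let $U(r)=r^m/(m-1)$ with $m>1$. Let $V,W\in C^1$ satisfy {\rm(H2a)}, {\rm(H2b)} and $|\nabla V|+|\nabla W|\le C(1+|x|)$. For all $\rho_0\in\P_2\cap L^m$, $u_0\in L^2(\rho_0)$ and $\e>0$, there is a global dissipative solution with these initial data, with $c_0=\max\{2,d(m-1)\}$ and $\Df(t)\le\e e^{-\gamma t}$. Consequently, it satisfies \eqref{eq:main} with $\E_0$ replaced by $\H(\rho_0,u_0)+3(1+c_0)\e$.
\end{theorem}

\begin{proof}
\emph{Step 1: Approximation.} Choose increasing finite-dimensional spaces $\mathcal X_n\subset C_c^\infty(\R^d;\R^d)$ such that every test field is a $C^1$ limit of elements of $\bigcup\mathcal X_n$ with supports in a fixed compact set. We look for $u^n(t)\in\mathcal X_n$ such that $\rho^n$ solves the continuity equation with velocity $u^n$ and, for all $\phi\in\mathcal X_n$,
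\[
\frac d{dt}\int\rho^nu^n\cdot\phi=\int\big(\rho^nu^n\otimes u^n+p(\rho^n)I\big):\nabla\phi-\int\Big(\rho^n(\nabla V+\nabla W\star\rho^n+\gamma u^n)+\frac{u^n}n\Big)\cdot\phi .
\]
We take $\rho_0^n=\omega_{1/n}\star\rho_0>0$, and let $u_0^n$ be the $L^2(\rho_0^n)$-projection of $\omega_{1/n}\star(\rho_0u_0)/\rho_0^n$ onto $\mathcal X_n$. Then $\limsup\H(\rho_0^n,u_0^n)\le\H(\rho_0,u_0)$.

The mass matrix is invertible because $\rho^n>0$. The density changes only on a compact set, where it depends in a locally Lipschitz way on $u^n\in C([0,T];\mathcal X_n)$. So the contraction principle gives a local solution. Testing with $u^n$ yields
\[
\frac d{dt}\H(\rho^n,u^n)=-\gamma\int\rho^n|u^n|^2-\frac1n\int|u^n|^2 .
\]
The last term bounds $u^n$ in $L^2(0,T;\mathcal X_n)$, which keeps $\rho^n$ between positive constants on that compact set. The kinetic energy then bounds $u^n$ uniformly in time, so the solution is global.

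\emph{Step 2: The limit.} On bounded time intervals, $\rho^n$ is uniformly Lipschitz in $W_2$ and bounded in $L^m$, and $\rho^nu^n$ is bounded in $L^{2m/(m+1)}$. The equation makes $\int\rho^nu^n\cdot\phi$ equicontinuous in time. Along a subsequence, for every $t$, $\rho_t^n\to\rho_t$ in $W_1$ and weakly in $L^m$, and $\rho_t^nu_t^n\rightharpoonup\rho_tu_t$. The limits are weakly continuous in time. By Helly's theorem, $\H(\rho^n,u^n)\to\E$ pointwise.

The force terms converge, and $u^n/n\to0$ in $L^2$. By convexity, the weak-$*$ limits of $\rho^nu^n\otimes u^n$ and $p(\rho^n)$ have the form $\rho u\otimes u+R_1$ and $p(\rho)+R_2$, with measures $R_1,R_2\ge0$. Thus (S2) holds with $R=R_1+R_2I$.

The potential energy $\G$ is the sum of $\frac{c_V+c_W}2\int|x|^2d\mu-\frac{c_W}2|\bar\mu|^2$ and of integrals of convex functions. Since $c_V+c_W>0$, it is lower semicontinuous for this convergence, and so is $\H$. Hence
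\[
\E\ge\H(\rho,u)+\tfrac12\tr R_1(\R^d)+\tfrac1{m-1}R_2(\R^d)\qquad\text{a.e.},
\]
which gives $|R_t|\le c_0\Df$. The energy inequality follows from Fatou's lemma, and (S1) follows from the bounds. We have constructed a dissipative solution for arbitrary data.

\emph{Step 3: Restarting.} Take $\E$ right-continuous. As $t\mapsto\H(\rho_t,u_t)$ is lower semicontinuous, $\Df$ is nonnegative at every time, upper semicontinuous from the right, and zero at $t=0$. Therefore $t_1=\inf\{t:\Df(t)>\e e^{-\gamma t}\}$ is positive. If it is finite, then $\Df(t_1)\ge\e e^{-\gamma t_1}$. In that case we continue from $t_1$ with a new solution with data $(\rho_{t_1},u_{t_1})$, and repeat.

The concatenation is a dissipative solution. At the $i$-th restart, $\E$ drops by at least $\e e^{-\gamma t_i}$. Since $\E\ge\F_*$, the times $t_i$ cannot accumulate. Finally, $\kappa\le2\gamma/3$ gives $\Delta\le3(1+c_0)\e$ in Theorem~\ref{thm:main}.
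\end{proof}

\section{Examples showing that the rate is optimal}\label{sec:examples}

\subsection{A single particle}
Let $\gamma\le\gamma_c$, $U=W=0$ and $V=\lambda|x|^2/2+|x|$, in any dimension. Then $\mu_t=\delta_{z(t)e_1}$ is a weak solution if $\ddot z+\gamma\dot z+\lambda z+\operatorname{sign}z=0$. A positive energy stays positive because $\dot E\ge-2\gamma E$. So the zeros of $z$ are simple and the solution is global. Since $|z|\le E$, the functional \eqref{eq:L} satisfies $L=E+O(E^{3/2})$ and
\[
\dot L+\kappa L=-\tfrac\kappa2\big(\lambda-\tfrac29\gamma^2\big)z^2\ge-CE^2 .
\]
As $E$ decays exponentially, we obtain $E\ge ce^{-2\gamma t/3}$ for some $c>0$. The mechanism is that, in a linear potential, the kinetic energy is on average one third of the total. We now produce the same effect with a harmonic potential.

\subsection{A polytropic gas in a harmonic trap}

\begin{theorem}\label{thm:sharp}
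Let $d\in\{2,3\}$, $p(\rho)=\rho^m$ with $m>1$, $V=\lambda|x|^2/2$, $W=0$ and $\gamma,\lambda>0$. For every $k>\kappa$ there are a global weak solution and $c_1>0$ such that
\[
W_2^2(\mu_t,\mu_\infty)\ge c_1e^{-kt}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

We place a thin, dilute atmosphere above the free surface of the equilibrium and support it by nearly vertical oscillations of the velocity. The oscillations come from the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS}, in the following form due to Chen, Vasseur and Yu \cite[Sections 1 and 3]{CVY}; see also \cite{Fei}.

\begin{proposition}\label{prop:ci}
Let $d\in\{2,3\}$ and let $\Omega\subset\R^{1+d}$ be an open cube. Let $\rho>0$, a vector field $J$ and a positive definite symmetric matrix field $R$ be continuous on $\overline\Omega$. Then there are a bounded vector field $\tilde J$ and a bounded traceless symmetric matrix field $\tilde G$, both vanishing outside $\Omega$, such that $\nabla\cdot\tilde J=0$ and $\partial_t\tilde J+\nabla\cdot\tilde G=0$ in distributions on $\R^{1+d}$, and
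\[
\frac{(J+\tilde J)\otimes(J+\tilde J)}\rho=\frac{J\otimes J}\rho+R+\tilde G\qquad\text{a.e.\ in }\Omega .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $\gamma\ge\gamma_c$, then $z(t)=e^{-\kappa t/2}e_1$ solves $\ddot z+\gamma\dot z+\lambda z=0$. The translate $\rho_\infty(x-z(t))$ with velocity $\dot z(t)$ is then a solution with $W_2^2=e^{-\kappa t}$.

Now let $\gamma<\gamma_c$. We may assume that $2\gamma/3<k<\gamma$, so that $a:=k(\gamma-k)\in(0,\lambda)$. Write $s=|x|$ and $n=x/s$. For some $b>0$, the equilibrium satisfies
\[
U'(\rho_\infty)=\tfrac\lambda2(b^2-s^2)_+,\qquad c:=p'(\rho_\infty)=\tfrac{(m-1)\lambda}2(b^2-s^2)_+,\qquad p_\infty:=\rho_\infty^m,\quad p_\infty'=-\lambda s\rho_\infty .
\]

\emph{Step 1: A linear system.} Given radial functions $M,r,\vartheta$, with $M$ continuous, put
\[
\eta=s^{1-d}M',\qquad j=s^{1-d}M\,n,\qquad \Sigma=c\eta I+r\,n\otimes n+\vartheta\,(I-n\otimes n).
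\]
All of these will be bounded. Then $\nabla\cdot j=\eta$. The equation
\begin{equation}\label{eq:lin}
aj+\nabla\cdot\Sigma+\lambda x\eta=0
\end{equation}
holds in distributions if $Z:=s^{d-1}(c\eta+r)+\lambda sM$ is continuous, piecewise $C^1$, and
\begin{equation}\label{eq:Z}
Z'=(d-1)s^{d-2}(c\eta+\vartheta)+(\lambda-a)M .
\end{equation}

We first solve \eqref{eq:Z} on $[0,b)$ with $r=\vartheta=0$. For $M_0=s^d\rho_\infty\zeta$ one computes
\[
Z_0=d\,m\,s^{d-1}p_\infty\zeta+Y/s,\qquad Y:=m\,s^{d+1}p_\infty\zeta',
\]
and \eqref{eq:Z} becomes
\[
Y'=\nu\,s^{d+1}\rho_\infty\zeta,\qquad \nu=\lambda\big(2+d(m-1)\big)-a>0 .
\]
With $\zeta(0)=1$ and $Y(0)=0$, this is a linear Volterra equation with a positive kernel. Its solution exists on $[0,b)$, and $\zeta$ and $Y$ are increasing. Since $\rho_\infty\asymp(b-s)^{1/(m-1)}$, the product $\rho_\infty(s)\int_{b/2}^sp_\infty^{-1}$ is bounded. Hence $\rho_\infty\zeta\le C(1+Y)$ on $[b/2,b)$, and $Y$ is bounded by Gronwall's lemma. We conclude that
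\begin{equation}\label{eq:core}
0\le M_0\le C,\qquad Z_0\ge Y(b/2)/b>0\qquad\text{on }[b/2,b).
\end{equation}

\emph{Step 2: The atmosphere.} Let $h>0$ be small, $s_0=b-2h^2$ and $s_1=b-h^2$. With $A\in\R$ to be chosen, define
\[
\begin{array}{lll}
M=AM_0,& r=\vartheta=h^2&\text{for }s<s_0,\\[2pt]
M\text{ affine from }AM_0(s_0)\text{ to }-1,\quad&\vartheta=h^2&\text{for }s_0<s<s_1,\\[2pt]
M=-e^{-(s-s_1)/h},&\vartheta=h^3\eta\quad&\text{for }s>s_1 .
\end{array}
\]
For $s<s_0$, equation \eqref{eq:Z} holds with $Z=AZ_0+h^2s^{d-1}$. For $s>s_0$ we define $Z$ by integrating \eqref{eq:Z} from infinity, and this determines $r$.

For $s>s_1$ we have $\eta=s^{1-d}|M|/h>0$ and $c=O(h^2)$. Therefore
\begin{equation}\label{eq:atm}
Z=\big((\lambda-a)h+O(h^2)\big)|M|,\qquad r=\big(\lambda s+O(h)\big)h\eta,\qquad |j|=h\eta .
\end{equation}
On $(s_0,s_1)$ we have $c\asymp h^2$ and $M'=-(1+AM_0(s_0))/h^2$. So on this interval
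\[
Z=(\lambda-a)h+O(h^2)+O(h^2)A,
\]
where the two coefficients $O(h^2)$ do not depend on $A$. Continuity of $Z$ at $s_0$ is thus the linear equation
\[
A\big(Z_0(s_0)+O(h^2)\big)=(\lambda-a)h+O(h^2).
\]
By \eqref{eq:core} it has a solution $A=O(h)$. For this choice, on $(s_0,s_1)$, we have $-c\eta\asymp1$, $-1\le M\le O(h)$ and $Z=O(h)$. Hence $r\asymp1$ there.

We have solved \eqref{eq:lin} with $\int\eta\,dx=0$. Writing $\varsigma=|\mathbb S^{d-1}|$, we obtain from these estimates
\begin{equation}\label{eq:virialratio}
\begin{aligned}
\int\big(r+(d-1)\vartheta\big)\,dx&=\varsigma\lambda bh+O(h^2),\\
\int\big(U'(\rho_\infty)+V\big)\eta\,dx&=\varsigma\lambda\int_b^\infty s|M|\,ds=\varsigma\lambda bh+O(h^2).
\end{aligned}
\end{equation}

\emph{Step 3: A solution with Reynolds stress.} Let $\delta=\delta(t)=\delta_0e^{-kt}$ and
\[
\rho=\rho_\infty+\delta\eta,\qquad J=k\delta j,\qquad R=\delta\Sigma-\big(p(\rho)-p_\infty\big)I-\frac{J\otimes J}\rho .
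\]
For fixed $h$ and small $\delta_0$, $\rho$ is an everywhere positive probability density. By \eqref{eq:lin}, the triple $(\rho,J/\rho,R)$ satisfies (S2).

We claim that $R$ is positive definite. For $s<s_1$, $\rho_\infty$ is bounded away from zero, so
\[
R=\delta\big(r\,n\otimes n+\vartheta(I-n\otimes n)\big)+O(\delta^2),
\]
and $r,\vartheta$ have positive lower bounds. For $s>s_1$, \eqref{eq:atm} gives $J\otimes J/\rho\le k^2h^2\delta\eta\;n\otimes n$. Also $p(\rho)-p_\infty-\delta c\eta=o(\delta)\eta$ uniformly, because $p\in C^1([0,\infty))$. For small $h$ we have $r-k^2h^2\eta\ge h^3\eta=\vartheta$, and the claim follows for small $\delta_0$.

\emph{Step 4: A weak solution.} The fields are continuous off the cylinders $s=s_0$ and $s=s_1$. Exhaust the complement of these cylinders in $\{t>0\}$, up to a null set, by disjoint open cubes whose closures lie in it. On each cube apply Proposition~\ref{prop:ci} to $e^{\gamma t}(\rho,J,R)$. The pointwise constraint bounds $\tilde J$ and $\tilde G$ locally uniformly, so their sums over the cubes still solve the linear equations. Define $u$ by $\rho u=J+e^{-\gamma t}\tilde J$. Then
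\[
\rho u\otimes u=\frac{J\otimes J}\rho+R+e^{-\gamma t}\tilde G,
\]
and $(\rho,u)$ solves \eqref{eq:euler} in distributions.

Taking traces, we see that $K=\mathsf K(\delta(t))$ and $P=\mathsf P(\delta(t))$ a.e., where
\[
\mathsf K(\delta)=\frac12\int\Big(\delta\tr\Sigma-d\big(p(\rho_\infty+\delta\eta)-p_\infty\big)\Big)dx,\qquad \mathsf P(\delta)=\F(\rho_\infty+\delta\eta)-\F_* .
\]
Both functions are $C^1$ on $[0,\delta_0]$ and vanish at $0$. The two integrals in \eqref{eq:virialratio} are $2\mathsf K'(0)$ and $\mathsf P'(0)$. Therefore, as $\delta_0\to0$,
\begin{align*}
\dot E+2\gamma K&=-\delta\big(k\mathsf K'(0)+k\mathsf P'(0)-2\gamma\mathsf K'(0)+o(1)\big)\\
&=-\delta\Big(\varsigma\lambda bh\big(\tfrac32k-\gamma\big)+O(h^2)+o(1)\Big).
\end{align*}
Since $k>2\gamma/3$, this is negative if we choose first $h$ and then $\delta_0$ small. So (S3) holds with $\Df=0$, and (S1) follows from the exponential decay of $\eta$ in space. Finally, $\mu_\infty$ is supported in $\{s\le b\}$, so
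\[
W_2^2(\mu_t,\mu_\infty)\ge\int(s-b)_+^2\,d\mu_t=\delta_0e^{-kt}\int(s-b)_+^2\,\eta\,dx,
\]
and the last integral is positive.
\end{proof}

\begin{remark}
After a shift by almost any time, this solution attains its initial momentum and its initial energy. It satisfies the global energy inequality, which is all that Theorem~\ref{thm:main} uses. We do not know whether a local energy inequality would force a better rate for the harmonic potential when $\gamma<\gamma_c$.
\end{remark}

\end{document}
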